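\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathsf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfl}{\lfloor d\chi\rfloor}
\newcommand{\dce}{\lceil d\chi\rceil}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title{Euler integration over Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baryshnikov and Ghrist expressed the Euler integral of a continuous definable function as an index-weighted sum of critical values. We extend the integral and this formula to all functions of class $W^{n,1}$ on a compact $n$-manifold, and to functions on a polyhedron with the corresponding regularity on each simplex. The main step bounds the integrated Betti numbers of the sublevel sets by the $W^{n,1}$ norm. For $n\geq3$, earlier bounds required more than $n$ derivatives. The integral is continuous in this norm and can be computed from samples, while it diverges in every Sobolev or H\"older class of lower order.
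\end{abstract}

\noindent The upper Euler integral of a Morse function $h$ on a closed $n$-manifold $M$ is the sum of its critical values, signed by the Morse index $\mu$:
\begin{equation}\label{eq:morse}
 \int_M h\,\dce=\sum_{dh(p)=0}(-1)^{\mu(p)}h(p).
\end{equation}
No norm of $h$ controls the number of terms. We determine how much smoothness is needed to control the sum. The answer rests on the inequality
\begin{equation}\label{eq:main}
 \int_{\min h}^{\max h}\beta\{h\leq s\}\,ds\leq C_M\|h\|_{W^{n,1}(M)},
\end{equation}
where $\beta$ is the total Betti number (Theorem \ref{thm:main}). It leads to a Morse formula without any tameness hypothesis (Theorem \ref{thm:morse}). For every $1\leq p\leq\infty$, the Euler integral is defined and continuous on $W^{k,p}(M)$ exactly when $k\geq n$ (Theorems \ref{thm:cont} and \ref{thm:sharp}).

\section{Tame integrands}

For a compact set, $\beta$ and $\chi$ denote the sum and the alternating sum of the dimensions of its real \v Cech cohomology groups. For a continuous function $h$ on a compact polyhedron $X$, the upper and lower Euler integrals are
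\begin{equation}\label{eq:def}
 \int_Xh\,\dce=\int_\R\bigl(\chi(X)\one_{s\geq0}-\chi\{h\leq s\}\bigr)ds,
 \qquad \int_Xh\,\dfl=-\int_X(-h)\,\dce ,
\end{equation}
provided the integrands are defined almost everywhere and integrable. Baryshnikov and Ghrist \cite{BG} introduced them for functions definable in an o-minimal structure. Their main theorem says that, for continuous definable $h$,
\begin{equation}\label{eq:BG}
 \int_Xh\,\dce=\int_Xh\,\mathcal I_*h\,d\chi ,
\end{equation}
where $\mathcal I_*h$ is the stratified Morse index. Eqn.~[\ref{eq:morse}] is its form for Morse functions. Bobrowski and Borman \cite{BB} treated functions whose excursion sets change homotopy type finitely often, and related the integral to barcodes.

Every continuous $h:X\to\R$ has a {\sc barcode}, a countable multiset of intervals $[b,d)$ with $d\leq\infty$, each carrying a degree. We use the following facts; see \cite{CSGO}, and \cite{BPPPSS} for the \v Cech version.
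\begin{itemize}
\item For $s\leq t$ outside a countable set, the rank of $\check H^k\{h\leq t\}\to\check H^k\{h\leq s\}$ is the number of bars of degree $k$ containing $s$ and $t$.
\item Only finitely many bars are longer than a given $\delta>0$, and finite endpoints lie in $[\min h,\max h]$.
\item (Stability.) If $\sup|f-h|<e$, the barcodes of $f$ and $h$ admit a degree-preserving partial matching that moves endpoints by at most $e$ and omits only bars of length at most $2e$.
\end{itemize}
By stability, the quantity
\[
 \Phi_\delta(h)=\sum_{[b,d)}\min(d-b,\delta)
\]
is lower semicontinuous under uniform convergence.

Smoothness can substitute for tameness. Kronrod, Vitushkin and Ivanov \cite{Kronrod,Vitushkin,Ivanov} studied the integrated number of components of level sets under uniform bounds on derivatives. Yomdin \cite{Yomdin} estimated Betti numbers by polynomial approximation. On surfaces, the curvature of level curves bounds the total length of the finite bars in terms of two derivatives \cite{PS,PPS}. In general dimension, Buhovsky, Payette, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite{BPPPSS} proved that a function in $W^{k,p}$, $kp>n$, has $O(\delta^{-n/k})$ bars longer than $\delta$. Perez \cite{Perez} deduced the integrability and stability of $s\mapsto\chi\{h\leq s\}$ for $k>n$. At $k=n$ this count gives a divergent harmonic series. At that order, Bourgain, Korobkov and Kristensen \cite{BKK} proved the Morse--Sard theorem in $W^{n,1}$ and showed that almost all level sets are $C^1$ manifolds. We know of no earlier proof that the integral in Eqn.~[\ref{eq:main}] is finite for $n\geq3$, even for $h\in C^n$.

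\section{Sobolev integrands}

\subsection{The class of integrands}

\begin{definition}
Let $X$ be a finite simplicial complex. Let $\V(X)$ consist of the continuous functions $h$ such that, on each open simplex $\sigma$, the distributional derivatives of $h|_\sigma$ of order $\dim\sigma$ are finite measures. Set
\[
 \|h\|_X=\sup|h|+\sum_{\dim\sigma\geq1}\int_\sigma\bigl|\nabla^{\dim\sigma}(h|_\sigma)\bigr| .
\]
Let $\W(X)$ be the subspace where these derivatives are integrable functions.
\end{definition}

We use standard facts about $W^{n,1}$ on an $n$-simplex or cube \cite{Mazya,Stein}. Its elements are continuous up to the boundary, and its norm is equivalent to $\sup|h|+\|\nabla^nh\|_1$. Restriction to a facet is bounded into $W^{n-1,1}$, and there is a bounded linear extension to $W^{n,1}(\R^n)$.

Thus $W^{n,1}(M)$ embeds continuously in $\W(M)$ for any smooth triangulation of a compact $n$-manifold, with or without boundary. A continuous definable function on a compact definable set is affine on the simplices of some triangulation \cite{Coste}, so it belongs to $\W$ for that triangulation.

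As in \cite{Yomdin,BPPPSS}, we shall approximate $h$ on small cubes by semialgebraic functions. Polynomials lose a logarithm. For instance, $(x_1)_+^{n-1}$ has error of order $\ell^{n-1}$ on about $\ell^{1-n}$ cubes of side $\ell$, at every scale $\ell$. We therefore let the derivative of order $n-1$ jump across one hyperplane. We show that each cube either has a summable error or cannot affect the barcode.

Two further ideas are borrowed. Summing over scales a defect measured along lines comes from the quantitative differentiation of Cheeger, Kleiner and Naor \cite{CKN}. The rigidity of a gradient with two values comes from Ball and James \cite{BJ}. We prove the versions we need.

\subsection{Estimates along lines}

Until Theorem \ref{thm:main}, fix $n\geq2$, a closed $n$-simplex $K\subset\R^n$, and $h\in C_c^\infty(\R^n)$. The hyperplanes spanned by the facets of $K$ are called {\sc walls}. Put $g=\nabla^{n-1}h$, with the Euclidean norm on tensors. Let $\Lambda\geq4$ be a parameter, to be fixed in Proposition \ref{prop:bars}. Constants $C,c$ depend only on $n$, and $C_\Lambda$ depends on $n$ and $\Lambda$. Scales $r$ are integer powers of $2$, and the sphere of directions has total measure $1$.

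\begin{definition}
A direction $\theta$ is {\sc quiet} at the point $x$ and scale $r$ if the segment $\{x+t\theta:|t|\leq\Lambda r\}$ has the following properties:
\begin{enumerate}
\item[(i)] $g(x)\neq0$, and $|g-g(x)|\leq2|g(x)|/\Lambda$ on the segment;
\item[(ii)] the segment meets no wall;
\item[(iii)] if $|\partial_\theta^{n-1}h(x)|>2|g(x)|/\Lambda$, then none of $\partial_\theta h,\dots,\partial_\theta^{n-1}h$ vanishes on the segment.
\end{enumerate}
Otherwise $\theta$ is {\sc active}.
\end{definition}

The distance from $g$ to a single jump is measured by
\[
 \omega_r(x,\theta)=\min_\zeta\frac1r\int_{-r}^r|g(x+t\theta)-\zeta(t)|\,dt ,
\]
where $\zeta$ equals $g(x)$ on some closed half-line containing $0$ and is constant on its complement. Define
\[
 \rho_r(x)=\int_{\theta\text{ active}}\omega_r(x,\theta)\,d\theta,
 \qquad T(h,r_0)=\sum_{r\leq r_0}\frac1r\int_{\R^n}\rho_r .
\]

We first estimate the cost of prescribing the position of the jump. Let $G$ be a bounded vector-valued $C^1$ function on $\R$. For $a>x$, let $\zeta=G(x)$ on $(-\infty,a]$ and $\zeta=G(x+r)$ on $(a,\infty)$. For $a<x$ use the reflected definition. Put
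\[
 \omega^a_r[G](x)=\frac1r\int_{x-r}^{x+r}|G-\zeta|.
\]
This is a seminorm in $G$.

\begin{lemma}\label{lem:knots}
Let $Y\subset\R$ be finite and nonempty, with distance function $d_Y$. With an empty maximum read as zero,
\[
 \sum_{r\leq r_0}\frac1r\int_\R\max_{a\in Y,\ |a-x|\leq\Lambda r}\omega_r^a[G](x)\,dx
 \leq C_\Lambda\Bigl((\#Y-1)\sup|G|+\int_{\{d_Y\leq2\Lambda r_0\}}|G'|\Bigr).
\]
\end{lemma}
\pf Suppose $0<d_Y(x)\leq\Lambda r$. Let $I$ be the convex hull of the points of $Y$ within $(\Lambda+2)r$ of $x$. For $|u-x|\leq r$ we have $\dist(u,I)\leq d_Y(u)\leq2\Lambda r$. We claim that every admissible $a$ satisfies
\[
 \omega_r^a[G](x)\leq\Bigl(4\cdot\one_I(x)+\frac{2|I|}r\Bigr)\sup|G|
 +\int_{x-r}^{x+r}\Bigl(\one_{|x-u|\leq d_Y(u)}+\frac{d_Y(u)}r\Bigr)|G'(u)|\,du .
\]
This is trivial if $x\in I$. Otherwise assume that $x$ lies to the left of $I$. For $y$ to the left of $I$, bound $|G(y)-\zeta(y)|$ by the integral of $|G'|$ between $x$ and $y$. For $y$ to the right of $I$, use the integral between $y$ and $x+r$. For $y\in I$, use $2\sup|G|$. Integration in $y$ gives the claim.

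The interval $I$ is a union of gaps between consecutive points of $Y$. A gap of length $\gamma$ occurs only when $\gamma\leq4\Lambda r$, and only for $x$ in a set of measure at most $4\Lambda r$. It contributes at most $C_\Lambda\gamma\sup|G|$ to the $x$-integral of the first term. The $x$-integral of the second term is at most $4\int_{\{d_Y\leq2\Lambda r\}}d_Y|G'|$. Divide by $r$ and sum the geometric series. \qed

\begin{lemma}\label{lem:lines}
One has $T(h,\infty)\leq C_\Lambda\|\nabla^nh\|_1$. Moreover, if $h_j\in C_c^\infty(\R^n)$ converge in $W^{n,1}(\R^n)$ and $r_j\to0$, then $T(h_j,r_j)\to0$.
\end{lemma}
\pf Fix a line $\Gamma$ of direction $\theta$, not contained in a wall, and identify it with $\R$. Let $T_\Gamma$ be the sum over $r\leq r_0$ of $r^{-1}\int\omega_r(x,\theta)\,dx$, the integral being over the points of $\Gamma$ where $\theta$ is active. Then $T(h,r_0)$ is the integral of $T_\Gamma$ over all lines.

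Each component of $\Gamma\cap\{g\neq0\}$ has infinite mass near both ends for the measure $|g'|\,dx/|g|$. Cut it into closed {\sc cells} of mass $1/\Lambda$. For $x,y$ in a cell $J$,
\begin{equation}\label{eq:cell}
 |g(y)|\leq2|g(x)|,\qquad |g(y)-g(x)|\leq\frac{2|g(x)|}\Lambda,\qquad |g(x)|\leq2\Lambda\int_J|g'| .
\end{equation}
In each cell, mark the endpoints and the points on walls. If $\partial_\theta^{n-1}h$ has no zero in the cell, also mark the zeros of $\partial_\theta h,\dots,\partial_\theta^{n-2}h$. By Rolle's theorem, each cell has at most $C$ marks. Hence, for $0<t\leq\infty$,
\begin{equation}\label{eq:marks}
 \sum_{a\text{ marked},\ |g(a)|\leq t}|g(a)|\leq C_\Lambda\int_{\Gamma\cap\{|g|\leq2t\}}|g'| .
\end{equation}

Suppose $\theta$ is active at $x$ and scale $r$, and $g\not\equiv0$ on $[x-r,x+r]$. Choose a cell $J$ containing a point where $|g|$ attains its maximum over this interval. If $J\supset[x-\Lambda r,x+\Lambda r]$, this larger interval contains a mark, for otherwise Eqn.~[\ref{eq:cell}] would make $\theta$ quiet. If not, it contains an endpoint of $J$. In either case there is a mark $a$ with
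\[
 |a-x|\leq\Lambda r,\qquad\max_{[x-r,x+r]}|g|\leq2|g(a)| .
\]
Apart from the countably many marked $x$, we have $\omega_r(x,\theta)\leq\omega^a_r[g](x)$.

Choose a smooth $\psi\geq0$ supported in $[1/2,2]$ with $\sum_{i\in\Z}\psi(2^{-i}u)=1$ for $u>0$. Write $g=\sum G_i$, where $G_i=\psi(2^{-i}|g|)g$. Then $|G_i|\leq2^{i+1}$ and $|G_i'|\leq C|g'|$, and both vanish unless $2^{i-1}\leq|g|\leq2^{i+1}$. If $|g(a)|\leq t$, then $\omega_r^a[G_i](x)=0$ unless $a$ belongs to the finite set
\[
 Y_i=\{a\text{ marked}:2^{i-2}\leq|g(a)|\leq t\}.
\]
Apply Lemma \ref{lem:knots} to each pair $(G_i,Y_i)$ with $Y_i\neq\emptyset$, and bound $\sum2^i\#Y_i$ by Eqn.~[\ref{eq:marks}]. At most $C_\Lambda t^{-1}\int_\Gamma|g'|$ marks have $|g(a)|>t$. For each of these, apply the lemma to $(g,\{a\})$. Altogether,
\begin{equation}\label{eq:line}
 T_\Gamma\leq C_\Lambda\int_{\Gamma\cap\{|g|\leq8t\}}|g'|
 +\frac{C_\Lambda}t\Bigl(\int_\Gamma|g'|\Bigr)\sup_{|I|\leq4\Lambda r_0}\int_I|g'| ,
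\end{equation}
where $I$ runs over intervals in $\Gamma$. Letting $t\to\infty$ gives $T_\Gamma\leq C_\Lambda\int_\Gamma|\nabla^nh|$, which proves the first assertion.

For the second, let $g_j=\nabla^{n-1}h_j$, with limit $g_\infty$. It suffices to treat subsequences along which $g_j$ and $\nabla g_j$ converge almost everywhere and $|\nabla g_j|$ has an integrable majorant. On almost every line, Eqn.~[\ref{eq:line}] then gives
\[
 \limsup_j T_\Gamma(h_j,r_j)\leq C_\Lambda\int_{\Gamma\cap\{|g_\infty|\leq8t\}}|\nabla g_\infty| .
\]
The right side tends to $0$ with $t$, because $\nabla g_\infty=0$ almost everywhere on $\{g_\infty=0\}$. Dominated convergence over the lines finishes the proof. \qed

\subsection{Local models}

A {\sc model} is a function $P+\lambda L_+^{n-1}$, where $P$ is a polynomial of degree less than $n$, $\lambda\in\R$, and $L(y)=\xi\cdot y-a$ with $|\xi|=1$. Let $Q_0=[-1,1]^n$. On a cube $Q=z+\ell Q_0$ we use the weak norm
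\[
 \|u\|_Q=\sup\Bigl\{\Bigl|\int u(z+\ell y)\phi(y)\,dy\Bigr|:\phi\in C_c^\infty((-1,1)^n),\ \|\phi\|_{C^2}\leq1\Bigr\},
\]
which also makes sense for distributions. Multiples of a cube are taken about its center.

\begin{lemma}\label{lem:norms}
Let $S,S'$ be models. On $\frac14Q$, one has $|S-S'|\leq C\|S-S'\|_Q$, and $S$ has Lipschitz constant at most $C\|S\|_Q/\ell$.
\end{lemma}
\pf Take $Q=Q_0$, $S=P+\lambda L_+^{n-1}$, and $H=\{L=0\}$. Fix a test function $\phi\geq0$ equal to $1$ on $\frac34Q_0$. If $H$ misses $\frac12Q_0$, then $S$ is a polynomial there. Otherwise, $\partial_\xi^nS$ is $(n-1)!\,\lambda$ times surface measure on $H$, and testing it against $\phi$ gives $|\lambda|\leq C\|S\|_{Q_0}$. All norms on polynomials of bounded degree are equivalent. In both cases, therefore, $C\|S\|_{Q_0}$ bounds the supremum and the Lipschitz constant of $S$ on $\frac12Q_0$.

Now let $S'=P'+\lambda'(L')_+^{n-1}$ and $e=\|S-S'\|_{Q_0}$. If either hyperplane misses $\frac12Q_0$, then $S-S'$ agrees there with a single model, and the first paragraph applies to that cube. Otherwise write $L'=\kappa L+L''$, with $L''$ constant in the direction $\xi$. Changing the sign of $L'$ only alters $P'$ and $\lambda'$, so assume $\kappa\geq0$. Let $b=\sup_{Q_0}|L''|$.

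Test $\partial_\xi^n(S-S')$ against $\phi L'L''$, which vanishes on $\{L'=0\}$. This gives
\[
 c|\lambda|b^2\leq|\lambda|\int_H\phi\,(L'')^2\leq Ceb .
\]
Since $1-\kappa\leq\sqrt{1-\kappa^2}=|\nabla L''|\leq Cb$, we get $|\lambda||L-L'|\leq Ce$ on $Q_0$. Replacing $L$ by $L'$ in $S$ thus changes $S-S'$ by at most $Ce$ and turns it into a single model. Apply the first paragraph once more. \qed

\begin{lemma}\label{lem:primitive}
Suppose that $g=A_0+A_1\one_{\xi\cdot y>a}+F_0+\partial_\xi F_1$ in the interior of $Q_0$, where $|\xi|=1$, the $A_i$ are constant tensors, and $\|F_i\|_{L^1(Q_0)}\leq e$. Then $\|h-S\|_{Q_0}\leq Ce$ for some model $S$.
\end{lemma}
\pf Let $u=h-\lambda(\xi\cdot y-a)_+^{n-1}$, where $(n-1)!\,\lambda=A_1(\xi,\dots,\xi)$. In an orthonormal basis containing $\xi$, every derivative of $u$ of order $n$ is a first derivative of a component of $F_0+\partial_\xi F_1$. Hence $\|\nabla^nu\|_{Q_0}\leq Ce$.

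A test function of integral zero on a cube is the divergence of a test vector field with comparable $C^2$ bound, as one sees by integrating one variable at a time. By duality, $\min_{b\in\R}\|v-b\|_{Q_0}\leq C\|\nabla v\|_{Q_0}$ for any distribution $v$. Apply this to the derivatives of $u$ of orders $n-1,\dots,0$, subtracting a homogeneous polynomial at each step. \qed

Choose $c_0\in(0,1)$ so that, for any unit vector $\xi$, at least half of all directions satisfy $|\theta\cdot\xi|\geq c_0$. Let $U=B(0,4n/c_0)$. Fix a power of two $R\geq12n/c_0$ such that $B(0,R)$ contains at least $99\%$ of $B(x,R)$ for all $x\in2U$. For $Q=z+\ell Q_0$, with $\ell$ a power of two, set
\[
 \eps(Q)=\frac1\ell\int_{z+2\ell U}\rho_{R\ell}.
\]

\begin{proposition}\label{prop:models}
If $\Lambda$ is large enough in terms of $n$, then for every such cube $Q$ there is a model $S$ satisfying one of the following.
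\begin{enumerate}
\item[(a)] $Q$ meets no wall, $S$ is affine, $\nabla S$ is a nonzero value of $\nabla h$, and $\|h-S\|_Q\leq C\ell|\nabla S|/\Lambda$.
\item[(b)] $\|h-S\|_Q\leq C\eps(Q)$.
\end{enumerate}
The constant $C$ is independent of $\Lambda$.
\end{proposition}
\pf The statement is invariant under translation and dilation, so take $Q=Q_0$. Write $\rho=\rho_R$ and $\eps=\int_{2U}\rho$. Let $q(x)$ be the measure of the set of quiet directions at $x$ and scale $R$. Put $C_0=100n$. We claim that for $x\in2U$,
\begin{align}
 |g-g(x)|&\leq C_0\rho(x)&&\text{on a fraction at least }\tfrac{1-q(x)}2-0.02\text{ of }B(0,R),\label{eq:half1}\\
 |g-g(x)|&\leq C_0\rho(x)+2|g(x)|/\Lambda&&\text{on a fraction at least }\tfrac{1+q(x)}2-0.02\text{ of }B(0,R).\label{eq:half2}
\end{align}
Indeed, the set of active directions is symmetric, and at least one of each pair $\pm\theta$ satisfies
\[
 \frac1R\int_0^R|g(x+t\theta)-g(x)|\,dt\leq\omega_R(x,\theta).
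\]
The active directions with this property sweep out a fraction at least $(1-q(x))/2$ of $B(x,R)$. The integral of $|g-g(x)|$ over this cone is at most $n\rho(x)|B(x,R)|$. Markov's inequality and the choice of $R$ give Eqn.~[\ref{eq:half1}]. Adding the cone of quiet directions gives Eqn.~[\ref{eq:half2}].

\smallskip
\noindent{\em Case 1: some $x_0\in U$ has $q(x_0)\geq0.1$ and $\rho(x_0)\leq|g(x_0)|/\Lambda$.}

Put $\gamma=|g(x_0)|>0$. The sets in Eqn.~[\ref{eq:half2}] for $x_0$ and for any $x\in2U$ have fractions at least $0.53$ and $0.48$, so they intersect. As $\Lambda\geq4$, it follows that $|g(x)-g(x_0)|\leq C\rho(x)+C\gamma/\Lambda$. If $\gamma/\Lambda\leq\eps$, Lemma \ref{lem:primitive} gives (b). We may therefore assume
\begin{equation}\label{eq:nearconst}
 \int_{2U}|g-g(x_0)|\leq C\gamma/\Lambda ,
\end{equation}
and we prove (a).

A wall meeting $Q_0$ would lie within $R$ of $x_0$. By (ii), all quiet directions at $x_0$ would then have normal component less than $1/\Lambda$ in absolute value. For large $\Lambda$ this contradicts $q(x_0)\geq0.1$.

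For polynomials $p$ of bounded degree on a sphere or ball, the measure of $\{|p|<c\sup|p|\}$ tends to zero with $c$, uniformly in $p$, by compactness. So some quiet direction $\theta$ satisfies $|\partial_\theta^jh(x_0)|\geq c|\nabla^jh(x_0)|$ for all $1\leq j<n$. For large $\Lambda$, the hypothesis of (iii) holds. Let $f(t)=h(x_0+t\theta)$ and $t_j=8^{j+1-n}\Lambda R$. We show by downward induction that
\[
 |f^{(j)}(t)-f^{(j)}(0)|\leq\tfrac12|f^{(j)}(0)|\qquad(|t|\leq t_j,\ 1\leq j<n).
\]
For $j=n-1$ this follows from (i). Suppose it holds for some $j\geq2$. Since $f^{(j-1)}$ has no zero in $[-t_j,t_j]$, we have
\[
 |f^{(j-1)}(0)|\geq\tfrac12t_j|f^{(j)}(0)|.
\]
For $|t|\leq t_j/8$, the value $f^{(j-1)}(t)$ differs from $f^{(j-1)}(0)$ by at most $\frac3{16}t_j|f^{(j)}(0)|$. This completes the induction. The same inequalities give
\begin{equation}\label{eq:taylor}
 |\nabla^jh(x_0)|\leq C\Lambda^{1-j}|\nabla h(x_0)|\qquad(1\leq j<n).
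\end{equation}
In particular $0<\gamma\leq C|\nabla h(x_0)|$.

Let $P_0$ and $S$ be the Taylor polynomials of $h$ at $x_0$ of degrees $n-1$ and $1$. By Eqn.~[\ref{eq:taylor}], $|P_0-S|\leq C|\nabla S|/\Lambda$ on $2U$. By Eqn.~[\ref{eq:nearconst}] and Poincar\'e's inequality, there is a polynomial $P$ of degree at most $n-2$ with $\int_{2U}|h-P_0-P|\leq C\gamma/\Lambda$. On the quiet lines through $x_0$, which fill at least a tenth of $B(x_0,1)$, Taylor's formula gives $|h-P_0|\leq C\gamma/\Lambda$ within that ball. The fact about small values of polynomials now gives $\sup_{2U}|P|\leq C\gamma/\Lambda$. Hence $\int_{Q_0}|h-S|\leq C|\nabla S|/\Lambda$, which proves (a).

\smallskip
\noindent{\em Case 2: every $x\in U$ has $q(x)<0.1$ or $\rho(x)>|g(x)|/\Lambda$.}

We first show that $g$ is nearly two-valued. Put $C_1=C_0+2$. By Eqns.~[\ref{eq:half1}]--[\ref{eq:half2}], each set
\[
 Z_x=\{y\in B(0,R):|g(y)-g(x)|\leq C_1\rho(x)\},\qquad x\in U,
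\]
fills more than a third of $B(0,R)$. Choose $x_1\in U$ at which $\rho$ is at most its mean over $U$, and let
\[
 E=\{x\in U:|g(x)-g(x_1)|>C_1(\rho(x)+\rho(x_1))\}.
\]
If $|E|=0$, Lemma \ref{lem:primitive} gives (b). Otherwise choose $x_2\in E$ at which $\rho$ is at most its mean over $E$. For $x\in E$, both $Z_x$ and $Z_{x_2}$ miss $Z_{x_1}$, so they meet each other. Thus $|g(x)-g(x_2)|\leq C_1(\rho(x)+\rho(x_2))$ on $E$. With $A=g(x_2)-g(x_1)\neq0$, we obtain
\begin{equation}\label{eq:two}
 g=g(x_1)+A\one_E+F,\qquad\int_U|F|\leq C\eps .
\end{equation}

Next we replace $E$ by a half-space. Regard $g$ as a matrix whose rows are the gradients of the derivatives of $h$ of order $n-2$. Let $b\xi$ be the longest row of $A$, with $|\xi|=1$ and $b\geq c|A|$. Subtracting a linear function from the corresponding derivative of $h$ gives a smooth function $w$ with
\begin{equation}\label{eq:w}
 \nabla w=b\,\one_E\,\xi+F_*,\qquad\int_U|F_*|\leq C\eps .
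\end{equation}
Let $D$ be the cylinder $|y\cdot\xi|<n$, $|y-(y\cdot\xi)\xi|<3n/c_0$, so that $Q_0\subset D\subset U$. Poincar\'e's inequality on its cross-sections gives a function $W$ of one variable with
\[
 \int_D|w(y)-W(y\cdot\xi)|\,dy\leq C\eps .
\]

For each $x\in U$, the inequality $\omega_R(x,\theta)\leq10\rho(x)$ fails on a set of directions of measure at most $0.2$. Indeed, the active exceptions have measure at most $0.1$ by Markov's inequality. The quiet directions either have measure less than $0.1$ or all satisfy $\omega_R\leq4|g(x)|/\Lambda\leq4\rho(x)$.

Choose $x\in Q_0$ and $\theta$ uniformly at random, and let $\Gamma$ be the line they determine. With probability at least $0.3$, both $\omega_R(x,\theta)\leq10\rho(x)$ and $|\theta\cdot\xi|\geq c_0$. The quantities $\rho(x)$ and $\int_{\Gamma\cap D}|w(y)-W(y\cdot\xi)|$ have mean at most $C\eps$. So for some choice,
\[
 |\theta\cdot\xi|\geq c_0,\qquad\omega_R(x,\theta)\leq C\eps,\qquad\int_{\Gamma\cap D}|w(y)-W(y\cdot\xi)|\leq C\eps .
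\]
This line crosses the whole slab $|y\cdot\xi|<n$ inside $D\cap B(x,R)$. Along it, the derivative of $w$ is within $C\eps$ in $L^1$ of a step function with one jump. Therefore $W$ is within $C\eps$ in $L^1(-n,n)$ of a function $b_0+b_1\tau+b_2(\tau-a)_+$. Consequently
\[
 w=b_0+b_1\,y\cdot\xi+b_2(y\cdot\xi-a)_++u,\qquad\int_D|u|\leq C\eps .
\]
By Eqn.~[\ref{eq:w}], $b\one_E=b_1+b_2\one_{y\cdot\xi>a}+\partial_\xi u-F_*\cdot\xi$ on $D$. Substitute this in Eqn.~[\ref{eq:two}]. Since $|A|\leq Cb$, Lemma \ref{lem:primitive} gives (b). \qed

\subsection{Integrability}

We pass from one scale of approximation to the next by changing one cube at a time. We use the following consequence of Hardt's triviality theorem with parameters \cite{Coste}. Continuous semialgebraic functions of bounded complexity on compact sets are trivial fibrations between a bounded number of exceptional levels, and their sublevel sets have bounded total Betti number. In particular, they have a bounded number of bars.

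\begin{lemma}\label{lem:change}
Let $f,f'$ be continuous semialgebraic functions on $K$ that agree outside the interior of a cube $Q$. If their restrictions to $K\cap Q$ have complexity at most $N$, then
\[
 |\Phi_\delta(f)-\Phi_\delta(f')|\leq C_N\sup|f-f'|\qquad\text{for all }\delta>0.
\]
\end{lemma}
\pf By comparing both functions with their minimum, we may assume $f\leq f'\leq f+e$. Let $K_s\supset K_s'$ be their sublevel sets. By excision,
\[
 \nu(s):=\dim H^*(K_s,K'_s)=\dim H^*(K_s\cap Q,K_s'\cap Q)\leq C_N .
\]
Intersect the chain $K'_s\subset K_s\subset K'_{s+e}\subset K_{s+e}$ with $Q$. If $[s,s+e]$ contains no exceptional level of either restriction, both two-step inclusions induce isomorphisms. Then all three inclusions do, and $\nu(s)=0$. Hence $\int\nu\leq C_Ne$.

Let $\rk_f(s,t)$ be the rank of $H^*(K_t)\to H^*(K_s)$. Comparison with the rank of $H^*(K_t)\to H^*(K'_s)$ gives $|\rk_f(s,t)-\rk_{f'}(s,t)|\leq\nu(s)+\nu(t)$. The lemma follows from the identity
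\[
 \Phi_\delta(f)=\int_\R\bigl(\rk_f(s,s)-\rk_f(s-\delta,s)\bigr)ds ,
\]
which is checked one bar at a time. \qed

\begin{proposition}\label{prop:bars}
For a suitable $\Lambda=\Lambda(n)$ there are constants $N_m$, depending only on $K$ and $m$, such that
\[
 \Phi_\delta(h|_K)\leq N_m\delta+C\,T(h,2^{4-m}R)\qquad(m\geq0,\ \delta>0).
\]
\end{proposition}
\pf For $z\in2^{-m}\Z^n$ let $Q_{m,z}=z+2^{-m}Q_0$. Let $\phi_{m,z}$ be the product of one-dimensional hat functions supported on this cube, so that $\sum_z\phi_{m,z}=1$. Let $S_{m,z}$ be the model that Proposition \ref{prop:models} assigns to $16Q_{m,z}$. Put
\[
 f_m=\sum_z\phi_{m,z}S_{m,z}.
\]
For fixed $h$, the errors in both alternatives are $O(2^{-m})$, since $\nabla h$ and $\rho_r$ are uniformly bounded. Lemma \ref{lem:norms} then gives $S_{m,z}-h(z)=O(2^{-m})$ on $Q_{m,z}$. Thus $f_m\to h$ uniformly.

On $K$, pass from $f_m$ to $f_{m+1}$ by adding the terms $\phi_{m,z}(f_{m+1}-f_m)$ one at a time. Consider one step, from $f$ to $f'$, and write $Q=Q_{m,z}$ and $\ell=2^{-m}$. The two functions agree outside the interior of $Q$. On $Q$, each is a convex combination of the boundedly many models $S_{m,z'}$ and $S_{m+1,z'}$ with $z'\in Q$. The weights have bounded complexity and Lipschitz constant at most $C/\ell$.

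The cube to which each of these models was assigned contains $4Q$ and has comparable size. Let $S$ be the model among them with the largest error, and call that error $e$. By Lemma \ref{lem:norms}, all these models differ from $S$ by at most $Ce$ on $Q$. So $|f-f'|\leq Ce$.

Suppose $S$ satisfies (a). Then $Q$ misses $K$ or lies in its interior. The difference between any model and the affine function $S$ is a model. By Lemma \ref{lem:norms}, $f-S$ and $f'-S$ have Lipschitz constant at most $Ce/\ell\leq C|\nabla S|/\Lambda$ on $Q$. Fix $\Lambda$ so large that Proposition \ref{prop:models} holds and this bound is less than $|\nabla S|$. Then $f$ and $f'$ increase strictly along each chord of $Q$ parallel to $\nabla S$, and they agree at its endpoints. So $f'=f\circ\Psi$ for a unique bijection $\Psi$ of $Q$ preserving each chord. This bijection has closed graph and fixes $\partial Q$. It extends by the identity to a homeomorphism preserving $K$, so the barcode does not change.

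Otherwise $S$ satisfies (b) on its cube $Q'$. By Lemma \ref{lem:change}, the step changes $\Phi_\delta$ by at most $C\eps(Q')$. Each cube is used in boundedly many steps, and at each scale the domains of integration defining the $\eps(Q')$ have bounded overlap. Hence, for all $m'>m$,
\[
 \Phi_\delta(f_{m'}|_K)\leq\Phi_\delta(f_m|_K)+C\,T(h,2^{4-m}R).
\]
The complexity of $f_m|_K$ is bounded in terms of $K$ and $m$, so it has at most $N_m$ bars. Let $m'\to\infty$ and use lower semicontinuity. \qed

\begin{theorem}\label{thm:main}
For every finite simplicial complex $X$ and every $h\in\V(X)$,
\[
 \int_{\min h}^{\max h}\beta\{h\leq s\}\,ds\leq C_X\|h\|_X .
\]
In particular, both Euler integrals of $h$ exist, and Eqn.~[\ref{eq:main}] holds on every compact smooth manifold.
\end{theorem}
\pf The Mayer--Vietoris sequence gives $\beta(A\cup B)\leq\beta(A)+\beta(B)+\beta(A\cap B)$ for compact sets. By induction on subcomplexes, it suffices to bound the integral of $\beta(K\cap\{h\leq s\})$ over $|s|\leq\sup|h|$, for each closed simplex $K$.

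Vertices are trivial. On an edge $[0,1]$, the number of endpoints of the components of $\{h\leq s\}$ is $\#\{h=s\}+\one_{h(0)\leq s}+\one_{h(1)\leq s}$ for almost every $s$. Banach's formula $\int\#\{h=s\}\,ds=\operatorname{Var}h$ gives the bound. It also shows that the finite bars have total length
\begin{equation}\label{eq:edge}
 \tfrac12\bigl(\operatorname{Var}h-h(0)-h(1)\bigr)+\min h .
\end{equation}

Let $\dim K=n\geq2$. Dilate $h|_K$ slightly about an interior point, mollify, apply the extension operator, and approximate in $W^{n,1}(\R^n)$. This gives $h_j\in C_c^\infty(\R^n)$ converging uniformly to $h$ on $K$, with $\|\nabla^nh_j\|_1\leq C_X\|h\|_X$. Take $m=0$ and $\delta=2\sup|h|$ in Proposition \ref{prop:bars}. Lemma \ref{lem:lines} and lower semicontinuity give $\Phi_\delta(h|_K)\leq C_X\|h\|_X$. The integral in question is at most $\Phi_\delta(h|_K)$. \qed

\subsection{Morse theory}

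The critical values of $h\in\V(X)$ need not be isolated, so they must be grouped before they are summed. One way is to pair them by bars. The endpoints of bars are critical values, in the sense that $h$ is not a trivial fibration over any neighborhood of them. Another way is to collect them in thin slabs. The total {\sc index} of the slab $\{s<h\leq t\}$ is
\[
 \iota(s,t)=\chi\{h\leq t\}-\chi\{h\leq s\},
\]
and Theorem \ref{thm:main} shows that it is defined for $s,t$ outside a null set. The two groupings give the same answer.

\begin{theorem}\label{thm:morse}
For $h\in\V(X)$, writing $k$ for the degree of a bar,
\begin{equation}\label{eq:bars}
 \int_Xh\,\dce=\sum_{[b,\infty)}(-1)^kb+\sum_{[b,d),\ d<\infty}(-1)^k(b-d).
\end{equation}
The absolute values of the terms sum to at most $C_X\|h\|_X$. Moreover, for almost every $c\in\R$,
\begin{equation}\label{eq:slabs}
 \int_Xh\,\dce=\lim_{m\to\infty}\sum_{i\in\Z}s_i\,\iota(s_{i-1},s_i),\qquad s_i=c+i2^{-m}.
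\end{equation}
The formulae for $\dfl$ follow on replacing $h$ by $-h$.
\end{theorem}
\pf By Theorem \ref{thm:main}, the finite bars have total length at most $C_X\|h\|_X$, and there are $\beta(X)$ infinite bars. So the identity $\chi\{h\leq s\}=\sum(-1)^k\one_{[b,d)}(s)$ may be integrated term by term in Eqn.~[\ref{eq:def}]. This gives Eqn.~[\ref{eq:bars}], as in \cite{BB} for finite barcodes.

Let $F$ be the integrand in Eqn.~[\ref{eq:def}]. It is integrable and compactly supported. Summation by parts turns the sum in Eqn.~[\ref{eq:slabs}] into $2^{-m}\sum_iF(s_i)$, with error at most $2^{-m}|\chi(X)|$. Jessen's theorem \cite{Jessen} says that the dyadic Riemann sums of an integrable periodic function converge to its integral for almost every shift. Apply it to $\sum_{j\in\Z}F(\cdot+j)$. \qed

For definable $h$, stratified Morse theory identifies $\iota(s,t)$ with $\int_{\{s<h\leq t\}}\mathcal I_*h\,d\chi$, and $\mathcal I_*h$ is supported on finitely many levels. In that case Eqn.~[\ref{eq:slabs}] reduces to Eqn.~[\ref{eq:BG}]. On manifolds, the theorem localizes the integral at a critical set that may be uncountable.

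\begin{corollary}
Let $M$ be a closed Riemannian $n$-manifold and $h\in C^1(M)\cap W^{n,1}(M)$; for example, let $h\in C^n(M)$. For almost every $c$,
\[
 \int_Mh\,\dce=\lim_{m\to\infty}\sum_is_i\,\ind\bigl(\nabla h;\{s_{i-1}<h<s_i\}\bigr),
\]
where $\ind$ is the total Poincar\'e--Hopf index.
\end{corollary}
\pf Almost every value of $h$ is regular \cite{BKK}. For regular values $s<t$, the Poincar\'e--Hopf theorem gives $\iota(s,t)=\ind(\nabla h;\{s<h<t\})$. \qed

\section{The integral operator}

\subsection{Continuity}

The Euler integral is nonlinear, so its boundedness does not imply continuity. The second assertion of Lemma \ref{lem:lines} supplies the additional control.

\begin{theorem}\label{thm:cont}
If $h_j\to h$ in $\W(X)$, then
\[
 \int_\R\bigl|\chi\{h_j\leq s\}-\chi\{h\leq s\}\bigr|\,ds\to0 .
\]
Hence both Euler integrals are continuous on $\W(X)$.
\end{theorem}
\pf By inclusion--exclusion, it suffices to treat a closed $n$-simplex $K$ with $n\geq1$. Fix $\delta>0$. By stability, the finitely many bars of $h$ longer than $\delta$ are matched with bars of $h_j$ whose endpoints converge to theirs. For large $j$, all remaining bars have length at most $2\delta$. Those of $h$ have total length at most $\Phi_\delta(h)$, which tends to $0$ with $\delta$ by Theorem \ref{thm:main}. We need the same conclusion for the upper limit of the total length of the remaining bars of $h_j$.

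For $n=1$ it follows from the continuity of Eqn.~[\ref{eq:edge}] in $W^{1,1}$. For $n\geq2$, extend all the functions to $\R^n$. Suppose first that the $h_j$ belong to $C_c^\infty(\R^n)$ and converge in $W^{n,1}(\R^n)$. Proposition \ref{prop:bars} gives, for every $m$,
\[
 \lim_{\delta\to0}\limsup_j\Phi_{2\delta}(h_j|_K)\leq C\limsup_jT(h_j,2^{4-m}R).
\]
The right side tends to $0$ as $m\to\infty$, by Lemma \ref{lem:lines} applied to subsequences. This proves the theorem for such sequences.

In general, use the case just proved to choose $\tilde h_j\in C_c^\infty(\R^n)$ within $1/j$ of $h_j$, both in $W^{n,1}$ and in the $L^1$ distance between the Euler characteristics of their sublevel sets in $K$. Then apply that case to $\tilde h_j\to h$. \qed

\begin{corollary}
On a closed $n$-manifold, $\int_Mh\,\dce$ is the unique continuous extension of the sum in Eqn.~[\ref{eq:morse}] from smooth Morse functions to $W^{n,1}(M)$. On this space, $\int_Mh\,\dfl=(-1)^n\int_Mh\,\dce$.
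\end{corollary}
\pf Smooth Morse functions are dense, and negation replaces the index $\mu$ by $n-\mu$. \qed

For $n\geq2$ the integral is not uniformly continuous, even on bounded subsets of $C^n(M)$. This contrasts with the H\"older estimate of \cite{Perez} for more than $n$ derivatives. To see it, take a Morse function $u$ and a closed coordinate cube free of its critical points. Let $b_r$ consist of about $r^{-n}$ disjoint radial bumps in this cube, of radius $r$ and height $r^n$. The $b_r$ are bounded in $C^n$, and $\int b_r\dfl$, the sum of the heights, is bounded away from zero. For small $r$, however, $b_r+\sqrt r\,u$ has the same critical points as $u$, so its integral is $O(\sqrt r)$.

\subsection{Optimality}

Theorem \ref{thm:main} applies whenever $\nabla^{n-1}h$ is Lipschitz. No weaker modulus of continuity suffices. For a concave modulus of continuity $\eta$, let $C^{n-1,\eta}$ be the space of functions whose derivatives of order $n-1$ have modulus $O(\eta)$. The construction uses the familiar packing of bumps; compare Buhovsky's example in \cite{PPS}.

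\begin{theorem}\label{thm:sharp}
Suppose $\eta(r)/r\to\infty$ as $r\to0$. On every compact $n$-manifold, $n\geq1$, there is a nonnegative $h\in C^{n-1,\eta}$ with $\int_0^\infty\chi\{h\geq s\}\,ds=\infty$. There are also smooth $h_j\to0$ in $C^{n-1,\eta}$ with $\int h_j\dfl\to\infty$. In particular, existence and continuity both fail on $W^{k,p}$ for every real $k<n$ and every $1\leq p\leq\infty$.
\end{theorem}
\pf Fix a smooth radially decreasing bump, and rescale it to radius $r$ and height $r^{n-1}\eta(r)$. Its derivatives of order $n-1$ have modulus at most $C\eta(r)\min(1,t/r)$, which is at most $C\eta(t)$ by concavity. Sums of such bumps with disjoint supports obey the same bound, up to a factor of $2$.

Choose disjoint cubes $D_j$ in a chart. Pack $D_j$ with at least $c|D_j|r_j^{-n}$ bumps of radius $r_j$, and let $h_j$ be their sum divided by $j$. Then $h_j$ has norm $O(1/j)$. If $r_j$ is small enough, the heights of its bumps add up to at least $j$. For $s>0$, the set $\{h_j\geq s\}$ has one contractible component for each bump of height at least $s$. So $\int h_j\dfl\geq j$, and $h=\sum h_j$ has the required property. For the last assertion take $\eta(r)=r^\alpha$, with $0<\alpha<1$ and $k<n-1+\alpha$. \qed

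\section{Applications to numerical integration}

In \cite{BG} it is stated without proof that the Euler integrals of piecewise-linear interpolants of a continuous definable function converge to its integral under refinement. This requires further hypotheses.

On $\R^2/\Z^2$, let $h=\min(\dist(x-2y,\Z),\frac14)$. Its nonempty sublevel sets are a circle, annuli, or the torus, so its integral is $0$. Sample it on the grid of spacing $1/N$, where $N\geq8$ is a multiple of $4$, and triangulate with diagonals in the direction $(1,-1)$. For $k/N\leq s<(k+1)/N\leq\frac14$, the sublevel set of the interpolant retracts onto the full subcomplex spanned by the vertices $(i,j)/N$ with $i-2j\in\{-k,\dots,k\}$ modulo $N$. For $k=0$ this consists of $N$ points. For $k\geq1$ its Euler characteristic is
\[
 N\bigl((2k+1)-(6k-3)+(4k-4)\bigr)=0 .
\]
Thus the upper integral of the interpolant is $-1$ for every such $N$. So is the lower integral, since almost all level sets are unions of circles.

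Smoother splines do give convergence for all Sobolev integrands, with no nondegeneracy assumption. Let $B$ be the tensor product of $n$ centered cardinal B-splines of degree $n+1$.

\begin{corollary}
Let $h\in W^{n,1}(\R^n/\Z^n)$. For a positive integer $N$, define the piecewise-polynomial function
\[
 h_N(x)=\sum_{z\in\Z^n}h(z/N)\,B(Nx-z).
\]
As $N\to\infty$, both Euler integrals of $h_N$ converge to those of $h$.
\end{corollary}
\pf For $|\alpha|=n$, the derivative $\partial^\alpha h_N$ is a combination of B-splines of lower degree, with coefficients $N^n\Delta^\alpha h(z/N)$. Here $\Delta^\alpha$ is the finite difference of step $1/N$. Hence $h_N\to h$ in $C^n$ when $h$ is smooth. In general, $\|\partial^\alpha h_N\|_1\leq\sum_z|\Delta^\alpha h(z/N)|$, the sum being over one period.

The difference $\Delta^\alpha$ annihilates polynomials $P$ of degree less than $n$, and $\min_P\sup_Q|h-P|\leq C\int_Q|\nabla^nh|$ on every cube $Q$. Therefore $\|\nabla^nh_N\|_1\leq C\|\nabla^nh\|_1$. Also $\sup|h_N|\leq\sup|h|$. So the linear maps $h\mapsto h_N$ are uniformly bounded on $W^{n,1}$. By density, $h_N\to h$ in that space, and Theorem \ref{thm:cont} applies. \qed

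\end{document}
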